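\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\vm}{\mathfrak{m}}
\newcommand{\sm}{\mathfrak{s}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sn}{\Sigma^{\mathrm n}}
\newcommand{\Sd}{\Sigma^{\mathrm d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\step}{\par\smallskip\noindent$\diamond$\ }

\title{The intensity of forced jumps is a surface flux:\\
Dahlberg's theorem without ellipticity}
\author{Claude}
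\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The forced jumps of a stochastic hybrid system enter its
Fokker-Planck-Kolmogorov (FPK) equation through a mean jump intensity,
which is expected to be a flux through the guard. This has been
justified when the state has a density that is smooth up to a piecewise
smooth guard. We prove that the mere existence of a density suffices,
for Lipschitz guards and arbitrarily degenerate noise. The result rests
on an extension of Dahlberg's theorem on harmonic measure to every
stochastic differential equation with $C^1$ drift and $C^2$ noise
fields. For an absolutely continuous initial law, the exit distribution
from a Lipschitz domain is absolutely continuous with respect to surface
measure. If the initial density is positive, the two measures are
equivalent where the noise is transverse to the boundary. No
ellipticity, bracket condition or symmetry is assumed. In particular,
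the harmonic measure of every H\"ormander operator in every bounded
Lipschitz domain has a density.

\medskip\noindent\emph{Keywords:} stochastic hybrid systems, forced
jumps, Fokker-Planck-Kolmogorov equation, degenerate diffusions,
harmonic measure, stochastic flows
\end{abstract}

\section{Introduction}

The law of a Markov model is usually computed from its forward
equation, which expresses the conservation of probability mass. In a
stochastic hybrid system, part of this mass reaches a guard set and is
instantly reinjected elsewhere. To write the forward equation, one must
know at what rate this happens at each point of the guard. The physical
answer is a flux: so much mass per unit of time and per unit of area.
This paper is concerned with the existence of that flux in the General
Stochastic Hybrid Systems (GSHS) of Bujorianu and Lygeros (2006).

One-dimensional models were treated by Feller (1954) and by Malham\'e
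and Chong (1985). Bect (2008) formulated the Fokker-Planck-Kolmogorov
(FPK) equation of a GSHS in terms of a \emph{mean jump intensity}. He
showed that this intensity can fail to exist, and left aside the search
for general conditions on the model. It exists, and equals the outgoing
probability current, if the state has a density of class $C^{2,1}$ up to
a piecewise $C^2$ guard (Bect, 2010). Flux representations also underlie
recent work on uncertainty propagation and filtering (K.C. and Lee,
2026; Iwasaki et al., 2026). Such smoothness is hard to verify, and it
can fail at corners of the guard or where the noise is tangent to it.

Even for the first jump, the problem contains a classical question: is
harmonic measure absolutely continuous with respect to surface measure?
For Brownian motion in a Lipschitz domain the answer is the theorem of
Dahlberg (1977). It was extended to the heat equation by Fabes and Salsa
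(1983) and Lewis and Murray (1995). For degenerate operators, the results
that we know require a bracket condition together with a boundary
adapted to the operator. Ben Arous, Kusuoka and Stroock (1984) consider
smooth non-characteristic boundaries. Capogna, Garofalo and Nhieu (2008)
consider sub-Laplacians in smooth domains satisfying intrinsic
accessibility and outer ball conditions. Orponen and Villa (2023) treat
flag domains in the Heisenberg group, and Litsg{\aa}rd and Nystr\"om
(2021) treat Kolmogorov operators in a class of intrinsic graph domains.

Our main contribution is a Dahlberg theorem that needs no relation
between the operator and the domain (Theorem~\ref{thm:exit}). It holds
in all bounded Lipschitz domains and for all stochastic differential
equations with the smoothness assumed by Bect (2008). As far as we know,
it is new already for general H\"ormander operators. We deduce that the
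forced jumps of a GSHS are described by a flux as soon as the state has
a density near the guard, however irregular (Theorem~\ref{thm:flux}).
This leads to conditions that can be read directly on the model.

Section~\ref{sec:model} describes the class of systems.
Section~\ref{sec:exit} states the theorem on exit distributions, and
Section~\ref{sec:flux} applies it to the FPK equation.
Section~\ref{sec:ex} gives examples and discusses the assumptions. The
proofs are in the two appendices.

\section{Stochastic hybrid systems with Lipschitz guards}
\label{sec:model}

\subsection{The state space and the guard}

An open set $D\subset\R^n$ is a \emph{Lipschitz domain} if each boundary
point has a cylindrical neighborhood in which, in suitable orthonormal
coordinates, $D$ is the region $\{z_n>\gamma(z')\}$ above the graph of a
Lipschitz function. We write $\sm$ for the surface measure on
$\partial D$, and $\nn$ for the outward unit normal, defined
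$\sm$-almost everywhere. The \emph{Lipschitz character} of a bounded
domain refers to the number and sizes of the cylinders in a finite cover
of $\partial D$ and to the Lipschitz constants of the graphs.

The state space is $E=\bigcup_{q\in\mathcal Q}\{q\}\times\overline{D_q}$,
where $\mathcal Q$ is countable and $D_q$ is an open subset of
$\R^{n_q}$ or a single point. The volume measure $\vm$ is Lebesgue
measure in the first case and a unit mass in the second.

\begin{assum}\label{ass:guard}
Each $D_q$ that is not a point is a Lipschitz domain, and the guard $G$
is a closed subset of $\partial E=\bigcup_q\{q\}\times\partial D_q$.
\end{assum}

\noindent\emph{Notations.} The restriction of $\sm$ to a set $A$ is
$\sm_A$, and $|A|$ is the Lebesgue measure of $A$. For a measure $\mu$
and a kernel $K$, we put $\mu(\varphi)=\int\varphi\,\dd\mu$,
$\mu K=\int\mu(\dd x)K(x,\cdot)$ and
$K\varphi=\int K(\cdot,\dd y)\varphi(y)$. Vector fields are identified
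with first order operators.

\subsection{The continuous dynamics}

In each mode, the continuous variable follows an It\^o equation
\begin{equation}\label{eq:sde}
 \dd Z_t=f_0(Z_t)\,\dd t+\sum_{l=1}^r f_l(Z_t)\,\dd B^l_t ,
\end{equation}
where the dependence on $q$ is omitted.

\begin{assum}\label{ass:fields}
The vector fields are defined on the whole Euclidean space, with
$f_0\in C^1$ and $f_1,\dots,f_r\in C^2$.
\end{assum}

Put $a=\sum_{l\ge1}f_lf_l^{\top}$ and $a(\xi,\eta)=\xi^\top a\,\eta$.
The rank of $a$ is arbitrary and may vary. We split the generator of
\eqref{eq:sde} into a symmetric part and a drift of class $C^1$:
\[
 L=S+b,\qquad S\varphi=\tfrac12\dv(a\nabla\varphi),\qquad
 b^i=f_0^i-\tfrac12\sum_j\partial_ja^{ij}.
\]
Following Fichera's classification (see Oleinik and Radkevich, 1973), we
distinguish the boundary points where the noise is transverse, and those
where only the drift pushes outwards:
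\[
 \Sn=\{a(\nn,\nn)>0\},\qquad
 \Sd=\{a(\nn,\nn)=0,\ b\cdot\nn>0\}.
\]

\subsection{Jumps and their mean intensity}

The process $X$ takes values in $E\setminus G$. It follows
\eqref{eq:sde} until it reaches $G$ (a forced jump), or until the
integral of a rate $\lambda$ along its path exceeds an independent
standard exponential variable (a spontaneous jump). It is part of the
definition of the model that the path stays in $E$ until then. The
process then starts afresh from a point drawn from $K(X^-,\cdot)$, where
$X^-$ is the state just before the jump and $K$ is a Markov kernel from
$E$ to $E\setminus G$. The function $\lambda\ge0$ is measurable and
bounded on compact subsets of $E$.

Let $\tau_1,\tau_2,\dots$ be the jump times, $\tau_0=0$, and let $\mu_t$
be the law of $X_t$. As usual, the expected number of jumps in a bounded
time interval is assumed to be finite. Define a measure on
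$E\times(0,\infty)$ by
\[
 R(A)=\EE\sum_{k\ge1}\un_A\bigl(X^-_{\tau_k},\tau_k\bigr).
\]
A \emph{mean jump intensity} (Bect, 2008) is a measurable family of
finite measures $r_t$ such that $R(\dd x,\dd t)=r_t(\dd x)\,\dd t$. The
spontaneous jumps contribute $\lambda(x)\mu_t(\dd x)\,\dd t$ to $R$. The
difficulty lies in the remaining part $R^G$, which is the restriction of
$R$ to $G\times(0,\infty)$.

\section{Exit distribution of a degenerate diffusion}
\label{sec:exit}

\subsection{Comparison with the surface measure}

Consider a single equation \eqref{eq:sde} in $\R^n$, and let $\tau$ be
the exit time of $Z$ from a bounded open set $D$. Put
\[
 \omega_z=\PP_z\{\tau<\infty,\ Z_\tau\in\cdot\},\qquad
 \omega=\int_D\omega_z\,\dd z .
\]
Without noise $\omega_z$ is a Dirac mass or zero, so the general
statement has to be about $\omega$.

\begin{thm}\label{thm:exit}
Let $D$ be a bounded Lipschitz domain and let
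Assumption~\ref{ass:fields} hold. Then:
\begin{enumerate}[label=\alph*)]
\item for almost every $z\in D$, the time $\tau$ is $\PP_z$-almost
 surely equal to the exit time from $\overline D$;
\item $\omega\ll\sm_{\Sn\cup\Sd}$;
\item $\sm_{\Sn}\ll\omega$;
\item if $b=0$, then for each $t<\infty$ the measure
 $\int_D\PP_z\{\tau\le t,\ Z_\tau\in\cdot\}\,\dd z$ has a density $k$
 with respect to $\sm_{\Sn}$, and
 \[
  \int_{\Sn}\frac{k^2}{a(\nn,\nn)}\,\dd\sm<\infty .
 \]
\end{enumerate}
\end{thm}

For Brownian motion, b)--d) give the mutual absolute continuity and the
square integrability found by Dahlberg. For smooth domains, the
comparison of the two exit times in a), and the probabilistic study of
Fichera's sets, go back to Stroock and Varadhan (1972).

\subsection{Why ellipticity is not needed}

The proof, given in Appendix~\ref{app:exit}, starts from a geometric
observation. Freeze the noise and regard the solution as a function of
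its starting point. For a short time this map is close to the identity
in Lipschitz norm, so moving the starting point inwards moves the whole
path inwards. The starting points whose path comes within $\delta$ of
the boundary without reaching it therefore fill a volume $O(\delta)$.

For the symmetric operator $S$, the discounted mean of this volume is a
Dirichlet energy, and the bound gives d). This replaces the Rellich
identity in the proof of Dahlberg's theorem by Jerison and Kenig (1980).
It is a probabilistic counterpart of the translation method used by
Savar\'e (1998) for elliptic equations.

The same volume bound shows that a suitable Green potential of the
process has bounded variation. Its derivative along $b$ is then a finite
measure, so the drift can be treated as a source term for $S$, even when
it points in directions where there is no noise. Finally, the estimates
are uniform under magnification, which gives c) without a Harnack
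inequality.

\section{Forced jumps and the FPK equation}
\label{sec:flux}

From now on, all statements about hybrid systems are made under
Assumptions~\ref{ass:guard} and~\ref{ass:fields}. The results of this
section and the next are proved in Appendix~\ref{app:flux}.

\subsection{Existence of the flux}

\begin{thm}\label{thm:flux}
Let $U$ be a relatively open subset of $E\times(0,\infty)$ on which
$\mu_t(\dd x)\,\dd t=p_t(x)\,\vm(\dd x)\,\dd t$ for some measurable
function $p$. Then:
\begin{enumerate}[label=\alph*)]
\item there is a measurable function $j\ge0$ such that
 \[
  R^G(\dd x,\dd t)=j_t(x)\,\sm_G(\dd x)\,\dd t\quad\text{on }U;
 \]
\item $j_t(x)=0$ for $\sm_G\otimes\dd t$-almost all $(x,t)\in U$ with
 $x\notin\Sn\cup\Sd$;
\item if $p>0$ almost everywhere on $U$, then $j_t(x)>0$ for
 $\sm_G\otimes\dd t$-almost all $(x,t)\in U$ with $x\in\Sn$.
\end{enumerate}
\end{thm}

The density $p$ need not be continuous or bounded, and nothing further
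is assumed about the reset kernel or the initial law.

\subsection{Interpretation}

Suppose that $U$ contains $G\times(0,\infty)$. The mean jump intensity
then exists and is $r_t=\lambda\mu_t+j_t\sm_G$ for almost all $t$.
Dynkin's formula gives the FPK equation in integrated form: for
compactly supported $\varphi\in C^2(E)$,
\begin{equation}\label{eq:fpk}
 \mu_t(\varphi)-\mu_0(\varphi)
 =\int_0^t\mu_s\bigl(L\varphi+\lambda(K\varphi-\varphi)\bigr)\dd s
 +\int_0^t\!\!\int_G(K\varphi-\varphi)\,j_s\,\dd\sm\,\dd s .
\end{equation}
Where $p$ and the guard are smooth, $j_t$ is the normal component of the
probability current $p_tb-\frac12a\nabla p_t$ (Bect, 2010). Theorem~\ref{thm:flux}
says that the outgoing flux remains an integrable function when this
expression has no pointwise meaning. In particular, no mass leaves
through the edges of the guard, or through any other set of zero area.

\subsection{The role of the initial law}

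Bect (2008, \S3.2) considers a uniform motion on an interval with a
reset at its end. A mean jump intensity exists for the uniform initial
law, and does not exist for a Dirac mass. The first half of this example
reflects a general fact.

\begin{cor}\label{cor:initial}
If $\mu_0\ll\vm$, a mean jump intensity exists, whatever the reset
kernel.
\end{cor}

This intensity need not be spread over the guard: think of a noiseless
system that is always reset to the same point. The next section gives
two classes of models for which it is.

\section{Examples}
\label{sec:ex}

A family of $C^\infty$ vector fields satisfies \emph{H\"ormander's
condition} at a point if the fields and their iterated brackets span the
whole space there.

\subsection{Hypoelliptic models}

\begin{cor}\label{cor:hypo}
Suppose that the vector fields are $C^\infty$ and that, in each
continuous mode, $\partial_t+b,f_1,\dots,f_r$ satisfy H\"ormander's
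condition on $\overline{D_q}\times\R$. Then Theorem~\ref{thm:flux}
applies with $U=E\times(0,\infty)$, and \eqref{eq:fpk} holds, for every
initial law and every reset kernel.
\end{cor}

This covers, for instance, linear dynamics $\dd Z=AZ\,\dd t+F\,\dd B$
with $(A,F)$ controllable in each mode. The guard may have corners, and
the noise may be tangent to it on an arbitrary set.

\subsection{Models that are reset to a hypersurface}

Let $H\subset E\setminus G$ be a countable union of Lipschitz graphs of
codimension one, with surface measure $\sm_H$. Assume that at
$\sm_H$-almost every point one of $f_1,\dots,f_r$ is transverse to $H$.

\begin{cor}\label{cor:reset}
If $\mu_0\ll\vm$ and $(\lambda\vm+\sm_G)K\ll\vm+\sm_H$, then
$\mu_t\ll\vm$ for almost every $t$. Hence Theorem~\ref{thm:flux} applies
with $U=E\times(0,\infty)$, and \eqref{eq:fpk} holds.
\end{cor}

\begin{exmp}
The multidimensional thermostat of Bect (2008, \S5.2) has two modes, no
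spontaneous jumps, and the reset $(q,z)\mapsto(1-q,z)$ at two
temperature thresholds. Its flux was obtained there under the hypothesis
that a piecewise smooth density exists. By Corollary~\ref{cor:reset},
the flux exists whenever $\mu_0$ has a density and the noise of the new
mode is transverse to the threshold almost everywhere. No bracket
condition is needed, and the two thresholds may be replaced by two
Lipschitz graphs, one strictly above the other.
\end{exmp}

\subsection{Harmonic measure of H\"ormander operators}

Under a bracket condition, the average over the starting point in
Theorem~\ref{thm:exit} can be removed.

\begin{cor}\label{cor:harm}
Let $D\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. Suppose that
$b,f_1,\dots,f_r$ are $C^\infty$ and satisfy H\"ormander's condition in
$D$. Then $\omega_z\ll\sm_{\Sn\cup\Sd}$ for every $z\in D$. If moreover
$b=0$ and $D$ is connected, then $\omega_z$ and the horizontal perimeter
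$a(\nn,\nn)^{1/2}\sm$ are mutually absolutely continuous.
\end{cor}

\subsection{A remark concerning the assumptions}

The Lipschitz hypothesis cannot be weakened to finiteness of the area.
Azzam, Mourgoglou and Tolsa (2017) construct a domain in $\R^3$ whose
boundary has finite area, and which Brownian motion leaves through a set
of zero area with positive probability. The hypothesis on $\mu_t$ cannot
be dropped either, as the uniform motion started from a Dirac mass
shows.

Our results do not contain all those quoted in the introduction. For
particular operators, these give scale-invariant estimates, and some
allow boundaries that are rougher than Lipschitz in the degenerate
directions. We obtain no integrability beyond $L^1$ for a general drift.
We also make no claim about the continuity or differentiability in time
required by Bect (2008) for the differential form of \eqref{eq:fpk}.

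\appendix

\section{Proof of Theorem \ref{thm:exit}}
\label{app:exit}

Multiplying the fields by a cutoff equal to $1$ near $\overline D$, we
may assume that they are supported in a closed ball
$B_0\supset\overline D$. We use three diffusions, with generators
$L=S+b$, $S$ and $\widehat L=S-b$. They have the same noise fields, and
their It\^o drifts are $C^1$ and supported in $B_0$.

Constants denoted by $C$, $c$, $\delta_0$ and $\beta$ depend only on
$n$, $r$, $B_0$, the Lipschitz character of $D$, and bounds for
$\|f_0\|_{C^1}$ and $\|f_l\|_{C^2}$. Let $\rho$ be the signed distance
to $\partial D$, positive in $D$, and put $D_\delta=\{\rho>\delta\}$ for
$\delta\ge0$.

\subsection{Paths that almost touch the boundary}

Let $\phi_t(z)$ be the solution started at $z$ of any one of the three
equations. Since the coefficients are Lipschitz, it has a version that
is continuous in $(t,z)$, and
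$\EE\sup_{t\le1}|\phi_t(z)-\phi_t(y)|^m\le C_m|z-y|^m$ for all $m\ge2$
(Kunita, 1990, Chapter~4). Set
\[
 M_t(z)=\min_{s\le t}\rho(\phi_s(z)).
\]

\begin{lem}\label{lem:flow}
There are $\delta_0,\beta>0$ and a process $\Lambda_t\ge1$ with
$\int_0^\infty e^{-\beta t}\,\EE\Lambda_t^2\,\dd t\le C$ such that,
almost surely and for all $t$, the map $\phi_t$ is bi-Lipschitz, $M_t$
is $\Lambda_t$-Lipschitz, and
\begin{equation}\label{eq:anti}
 \bigl|\{z:M_t(z)\in I\}\bigr|\le\Lambda_t\,|I|
 \quad\text{for every interval }I\subset[-\delta_0,\delta_0].
\end{equation}
\end{lem}

\begin{proof}
Let $\varepsilon\in(0,1/2]$, to be chosen below, and define the stopping
time
\[
 T=1\wedge\inf\{t:\Lip(\phi_t-\id)>\varepsilon\}.
\]
By continuity, $\Lip(\phi_t-\id)\le\varepsilon$ for all $t\le T$.

\step We first show that $\PP\{T<t\}\le C_\varepsilon\sqrt t$. For
$\zeta=(z,y)\in B_0^2$ and $0\le l\le r$, put
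\[
 A_l(t,\zeta)=\int_0^1Df_l\bigl(\theta\phi_t(z)+(1-\theta)\phi_t(y)\bigr)
 \,\dd\theta .
\]
These matrices are bounded. For $l\ge1$ and $t\le1$ they are Lipschitz
in $\zeta$ in every $L^m(\PP)$, because $f_l\in C^2$. Let $V$ solve
$\dd V=\sum_{l\ge1}A_lV\,\dd B^l$, with $V_0$ the identity matrix. The
Burkholder and Gronwall inequalities give, for $t\le1$,
\[
 \EE\sup_{s\le t}|V_s(\zeta)-V_0|^m\le C_mt^{m/2},\qquad
 \EE\sup_{s\le t}|V_s(\zeta)-V_s(\zeta')|^m
 \le C_mt^{m/2}|\zeta-\zeta'|^m .
\]
By Kolmogorov's criterion with $m>2n$, the variable
$\eta_t=\sup_{s\le t,\,\zeta}|V_s(\zeta)-V_0|$, computed for a
continuous version, satisfies $\EE\eta_t\le C\sqrt t$.

The difference $\Delta_s=\phi_s(z)-\phi_s(y)$ solves
$\dd\Delta=A_0\Delta\,\dd s+\sum_{l\ge1}A_l\Delta\,\dd B^l$. Hence
$\Delta=V\xi$, where $\dot\xi=V^{-1}A_0V\xi$ and $\xi_0=z-y$. On
$\{\eta_t\le1/2\}$ this gives
\[
 |\Delta_s-(z-y)|\le C(\eta_t+t)|z-y|,\qquad s\le t,
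\]
first for a countable dense set of $\zeta$, and then for all $\zeta$ by
continuity. Since $\phi_s-\id$ vanishes outside $B_0$, we get
$\Lip(\phi_s-\id)\le C(\eta_t+t)$. Markov's inequality proves the claim.

\step Next we prove \eqref{eq:anti} for $t\le T$. If $D'$ is the region
above a global Lipschitz graph and $e$ is the vertical unit vector, then
$D'+B(he,ch)\subset D'$ for some $c>0$ and all $h>0$. The signed distance
to $\partial D'$ therefore increases by at least $ch$ under translation
by $he$. Near each point of $\partial D$, the function $\rho$ coincides
with such a signed distance. So there are $\delta_0>0$, finitely many
balls $B_i$ ($i\ge1$) of radius at least $\delta_0$ covering
$\{|\rho|\le2\delta_0\}$, and unit vectors $e_i$, such that
\[
 \rho(z+he_i)\ge\rho(z)+ch\qquad\text{if }h>0\text{ and }z,\,z+he_i\in2B_i .
\]
Choose $\varepsilon\le c/2$ with
$\varepsilon\operatorname{diam}B_0<\delta_0$. For $s\le T$ we then have
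$|\phi_s-\id|<\delta_0$. If $z$ and $z+he_i$ belong to $B_i$, it follows
that
\[
 \rho(\phi_s(z+he_i))\ge\rho(\phi_s(z)+he_i)-\varepsilon h
 \ge\rho(\phi_s(z))+ch/2 .
\]
This inequality passes to the minimum over $s\le t$. Thus $M_t$
increases at rate at least $c/2$ along $e_i$ in $B_i$. The set
$\{|M_t|\le\delta_0\}$ is covered by these balls, and Fubini's theorem
gives $|\{M_t\in I\}|\le C|I|$.

\step Finally, restart the flow at time $T$ and repeat. We obtain
stopping times $0=T_0<T_1<\dots$ with independent increments distributed
as $T$, and $\phi_{T_k}$ is $2^k$-bi-Lipschitz. If $T_k\le t<T_{k+1}$,
then $M_t=\min_{i\le k}m_i\circ\phi_{T_i}$, where each $m_i$ is
$2$-Lipschitz and satisfies the bound of the previous step. Therefore
\[
 \Lip(M_t)\le2^{k+1},\qquad
 |\{M_t\in I\}|\le C\sum_{i\le k}2^{ni}\,|I| .
\]
We can take $\Lambda_t=C2^{nk}$ on $[T_k,T_{k+1})$. Then
\[
 \int_0^\infty e^{-\beta t}\,\EE\Lambda_t^2\,\dd t
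 \le\frac C\beta\sum_{k\ge0}\bigl(4^n\,\EE e^{-\beta T}\bigr)^k,
\]
and $4^n\EE e^{-\beta T}\le1/2$ for large $\beta$ by the first step.
\end{proof}

Fix $\delta\in[0,\delta_0]$. By \eqref{eq:anti} and Fubini's theorem,
for almost every $z\in D_\delta$ we have almost surely $M_t(z)\ne\delta$
for all rational $t$. Consequently
\begin{equation}\label{eq:cross}
 \inf\{t:\rho(\phi_t(z))\le\delta\}=\inf\{t:\rho(\phi_t(z))<\delta\}.
\end{equation}
The case $\delta=0$ is assertion a). At a path satisfying
\eqref{eq:cross}, the exit time from $D_\delta$ is continuous for
locally uniform convergence, as a function with values in $[0,\infty]$.

\subsection{A Green formula}

Fix $\beta\ge1+\|\dv b\|_\infty$ so large that Lemma~\ref{lem:flow}
holds for all three diffusions. The functions $v\in L^2(D)$ whose weak
derivatives $f_1v,\dots,f_rv$ belong to $L^2(D)$ form a Hilbert space
for the inner product
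\[
 \En(u,v)=\int_D\Bigl(\tfrac12\sum_{l\ge1}(f_lu)(f_lv)+\beta uv\Bigr)\dd z .
\]
Write $\En(v)=\En(v,v)$. Let $\mathcal H_\delta$ be the closure of
$C_c^\infty(D_\delta)$ in this space, and $\mathcal H=\mathcal H_0$. Then
$\mathcal H$ contains the Sobolev space $H^1_0(D)$, and in particular
all Lipschitz functions that vanish on $\partial D$.

Let $\widehat\EE$ refer to the diffusion generated by $\widehat L$, and
put $e_t=\exp\int_0^t(\dv b-\beta)(Z_s)\,\dd s\le e^{-t}$. Define
\[
 w(z)=\widehat\EE_z\int_0^\tau e^{-\beta t}\dd t,\qquad
 \nu(\varphi)=\int_D\EE_z\bigl\{e_\tau\,\varphi(Z_\tau)\,
 \un_{\tau<\infty}\bigr\}\,\dd z ,
\]
with $w=0$ outside $D$. The measures $\nu$ and $\omega$ have the same
null sets.

\begin{lem}\label{lem:green}
The function $w$ belongs to $\mathcal H$, and its distributional
gradient on $\R^n$ is a measure $Dw$ of total variation at most $C$.
With $\kappa=b\cdot Dw$, every Lipschitz function $\varphi$ satisfies
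\begin{equation}\label{eq:green}
 \nu(\varphi)=\int_D\varphi\,\dd z-\En(w,\varphi)-\kappa(\varphi).
\end{equation}
\end{lem}

\begin{proof}
For the flow of $\widehat L$, we have
$w(z)=\int_0^\infty e^{-\beta t}\,\PP\{M_t(z)>0\}\,\dd t$. If
$h\in\R^n$, then
\[
 \bigl|\{z:M_t(z)>0\ge M_t(z+h)\}\bigr|
 \le\bigl|\{0<M_t\le\Lambda_t|h|\}\bigr|\le C\Lambda_t^2|h| .
\]
Here we use \eqref{eq:anti} when $\Lambda_t|h|\le\delta_0$, and the bound
$|D|$ otherwise. The same holds for $-h$. Hence
$\|w(\cdot+h)-w\|_{L^1}\le C|h|$, which is the assertion on $Dw$.

Now add $\varepsilon$ times an independent $n$-dimensional Brownian
motion to the equations. This replaces $S$ by the uniformly elliptic
operator $S_\varepsilon=S+\frac12\varepsilon^2\Delta$; call
$w_\varepsilon$ and $\nu_\varepsilon$ the resulting objects. By the
classical Feynman--Kac representation, applied on an exhaustion of $D$
by smooth domains, $w_\varepsilon$ is the solution in $H_0^1(D)$ of
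\[
 (\beta-S_\varepsilon+b)w_\varepsilon=1 .
\]
Likewise, for bounded $g$, the function
$v(z)=\EE_z\int_0^\tau e_t\,g(Z_t)\,\dd t$ of the perturbed process is
the solution in $H^1_0(D)$ of the adjoint equation
$(\beta-S_\varepsilon)v-\dv(vb)=g$. Thus $\int_Dv=\int_Dw_\varepsilon g$.
For smooth $\varphi$, It\^o's formula then gives
\begin{equation}\label{eq:greeneps}
 \nu_\varepsilon(\varphi)=\int_D\varphi\,\dd z
 +\int_Dw_\varepsilon\bigl((S_\varepsilon-\beta)\varphi
 +\dv(\varphi b)\bigr)\dd z .
\end{equation}
Moreover $0\le w_\varepsilon\le1$, so that
$\En(w_\varepsilon)\le\int_D(w_\varepsilon+\frac12w_\varepsilon^2\dv b)\le C$.

As $\varepsilon\to0$, the perturbed paths converge locally uniformly in
probability. By \eqref{eq:cross}, $w_\varepsilon\to w$ almost everywhere
and $\nu_\varepsilon(\varphi)\to\nu(\varphi)$. Weak compactness gives
$w\in\mathcal H$, and hence $\int_Dw(S-\beta)\varphi=-\En(w,\varphi)$.
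The limit of \eqref{eq:greeneps} is therefore \eqref{eq:green} for
smooth $\varphi$. The Lipschitz case follows by mollification.
\end{proof}

\subsection{The symmetric diffusion}

Let $u$ and $\nu_0$ be the function $w$ and the measure $\nu$ obtained
when $b$ is replaced by $0$, with the same $\beta$. By
Lemma~\ref{lem:green}, $u\in\mathcal H$ and
\begin{equation}\label{eq:green0}
 \nu_0(\varphi)=\int_D\varphi\,\dd z-\En(u,\varphi).
\end{equation}
In particular, $\En(u,v)=\int_Dv$ for all $v\in\mathcal H$.

\begin{lem}\label{lem:sym}
For all smooth $\varphi$,
\[
 |\nu_0(\varphi)|^2\le C\int_{\partial D}\varphi^2\,a(\nn,\nn)\,\dd\sm .
\]
\end{lem}

\begin{proof}
For $0<\delta\le\delta_0$, define $u_\delta$ like $u$, with $D_\delta$ in
place of $D$. The elliptic approximation in Lemma~\ref{lem:green} used
no property of the bounded open set other than \eqref{eq:cross}. It
shows that $u_\delta\in\mathcal H_\delta$ and that
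$\En(u_\delta,v)=\int v$ for $v\in\mathcal H_\delta$. Since
$\mathcal H_\delta\subset\mathcal H$, we have
$\En(u,u_\delta)=\int u_\delta=\En(u_\delta)$, while $\En(u)=\int u$. By
Lemma~\ref{lem:flow} for the flow of $S$,
\begin{equation}\label{eq:energy}
 \En(u-u_\delta)=\int_D(u-u_\delta)\,\dd z
 =\int_0^\infty e^{-\beta t}\,\EE\bigl|\{0<M_t\le\delta\}\bigr|\,\dd t
 \le C\delta .
\end{equation}

By a partition of unity, we may assume that $\varphi$ is supported in a
cylinder where $D=\{d>0\}$, with $d(z)=z_n-\gamma(z')$. On $\overline D$
put $\varphi_\delta=\varphi\,(1-d/\delta)^+$. This Lipschitz function
equals $\varphi$ on $\partial D$. It vanishes on $D_\delta$, because
$\rho\le d$ in the part of $D$ inside the cylinder. Hence
$\En(u_\delta,\varphi_\delta)=0$, and \eqref{eq:green0} and
\eqref{eq:energy} give
\[
 |\nu_0(\varphi)|
 =\Bigl|\int_D\varphi_\delta-\En(u-u_\delta,\varphi_\delta)\Bigr|
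 \le o(1)+\bigl(C\delta\,\En(\varphi_\delta)\bigr)^{1/2}.
\]
The vector $\nabla d=-(1+|\nabla\gamma|^2)^{1/2}\nn$ does not depend on
$z_n$. Integrating first in $z_n$, we find
\[
 \lim_{\delta\to0}\delta\,\En(\varphi_\delta)
 =\frac12\int_{\partial D}\varphi^2\,a(\nn,\nn)\,
 (1+|\nabla\gamma|^2)^{1/2}\,\dd\sm . \qedhere
\]
\end{proof}

By the Riesz representation theorem in $L^2(a(\nn,\nn)\sm)$,
\begin{equation}\label{eq:L2}
 \nu_0=k_0\,\sm_{\Sn},\qquad
 \int_{\Sn}\frac{k_0^2}{a(\nn,\nn)}\,\dd\sm\le C .
\end{equation}
If $b=0$ on $D$, the measure in assertion d) is at most
$e^{\beta t}\nu_0$. This proves d).

\subsection{The drift}

We use the trace theorem for functions of bounded variation on a
Lipschitz domain (Ambrosio, Fusco and Pallara, 2000, \S3.8). Since $w$
vanishes outside $D$, it says that the restriction of $Dw$ to
$\partial D$ is $-w^*\nn\,\sm$, where $w^*\in[0,1]$ is the interior trace
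of $w$.

\begin{lem}\label{lem:drift}
For every Borel set $A\subset\partial D$,
\begin{equation}\label{eq:quant}
 \nu(A)\le C\,\sm(A)^{1/2}+C\sup_D|b| .
\end{equation}
For every compact set $N\subset\partial D$ with $\nu_0(N)=0$,
\begin{equation}\label{eq:char}
 \nu(N)=\int_Nw^*\,b\cdot\nn\,\dd\sm .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi$ be smooth, with $0\le\varphi\le1$. Let $h$ minimize $\En$
on $\varphi+\mathcal H$, so that $h$ is orthogonal to $\mathcal H$. Take
a minimizing sequence in $\varphi+C_c^\infty(D)$ and truncate it to
$[0,1]$. Truncation does not increase $\En$. We obtain Lipschitz
functions $0\le\psi_i\le1$, each equal to $\varphi$ outside a compact
subset of $D$, with $\En(\psi_i-h)\to0$. In particular $0\le h\le1$.

Apply \eqref{eq:green0} and \eqref{eq:green} to $\psi_i$. Since
$\En(u,h)=\En(w,h)=0$, we get
\begin{equation}\label{eq:compare}
 \nu_0(\varphi)=\int_Dh\,\dd z,\qquad
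 \nu(\varphi)=\nu_0(\varphi)-\lim_i\kappa(\psi_i).
\end{equation}
The measure $\kappa$ is carried by $\overline D$ and has total variation
at most $C\sup_D|b|$. Let $\varphi$ tend pointwise to the indicator of a
compact set and use \eqref{eq:L2}. This proves \eqref{eq:quant} for
compact sets, and hence for Borel sets.

\step To prove \eqref{eq:char}, fix $\chi\in C_c^\infty(D)$ with
$0\le\chi\le1$, and write
\[
 \kappa(\psi_i)=\kappa(\chi\psi_i)+\int_D(1-\chi)\psi_i\,\dd\kappa
 +\int_{\partial D}\varphi\,\dd\kappa .
\]
Since $\nu(\chi\psi_i)=0$, formula \eqref{eq:green} shows that the first
term converges to $\int_D\chi h-\En(w,\chi h)$. The function $\chi^2h$
belongs to $\mathcal H$, so $\En(h,\chi^2h)=0$. Expanding this identity,
\[
 \En(\chi h)=\frac12\int_Dh^2\,a(\nabla\chi,\nabla\chi)\,\dd z
 \le C_\chi\int_Dh\,\dd z=C_\chi\,\nu_0(\varphi).
\]
Together with \eqref{eq:compare}, this yields
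\[
 \Bigl|\nu(\varphi)+\int_{\partial D}\varphi\,\dd\kappa\Bigr|
 \le2\nu_0(\varphi)+\bigl(C_\chi\En(w)\,\nu_0(\varphi)\bigr)^{1/2}
 +\int_D(1-\chi)\,\dd|\kappa| .
\]
Let $\varphi$ tend pointwise to $\un_N$, and then let $\chi$ increase to
$\un_D$. Since $|\kappa|$ is finite, we get $\nu(N)=-\kappa(N)$, which is
\eqref{eq:char}.
\end{proof}

Let $N\subset\partial D$ be compact, with $\sm(N\cap(\Sn\cup\Sd))=0$.
Then $\nu_0(N)=0$ by \eqref{eq:L2}, and $b\cdot\nn\le0$ almost
everywhere on $N$. Formula \eqref{eq:char} gives $\nu(N)\le0$, so
$\nu(N)=0$. Assertion b) follows by inner regularity.

\subsection{Positivity where the noise is transverse}

Let $A\subset\Sn$ be a Borel set with $\sm(A)>0$. By the theorems of
Rademacher and Lebesgue, we can choose the origin in $A$, with
$D=\{z_n>\gamma(z')\}$ near it, so that $\gamma$ is differentiable at
$0$, $a(\nn,\nn)>0$ at $0$, and $A$ has density one in $\partial D$ at
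$0$. For small $\theta>0$, put $\gamma_\theta(z')=\gamma(\theta z')/\theta$
and
\[
 O_\theta=\{|z'|<1,\ \gamma_\theta(z')<z_n<1+\Lip\gamma\},\qquad
 F_\theta=\{|z'|<1,\ z_n=\gamma_\theta(z')\}.
\]
The domains $O_\theta$ have a common Lipschitz character. Moreover
$\theta O_\theta\subset D$ and $\theta F_\theta\subset\partial D$.

The process $\theta^{-1}Z_{\theta^2t}$ solves \eqref{eq:sde} with drift
$\theta f_0(\theta\,\cdot)$ and noise fields $f_l(\theta\,\cdot)$. After
multiplication by a fixed cutoff equal to $1$ near all the
$\overline{O_\theta}$, these fields are bounded in $C^1$ and $C^2$
respectively. The corresponding field $b$ equals $\theta b(\theta\,\cdot)$
on $O_\theta$. Let $\nu^\theta$ be the measure $\nu$ for this process and
the domain $O_\theta$. The constants $\beta$ and $C$ can be chosen
independently of $\theta$, so \eqref{eq:quant} gives
\[
 \nu^\theta(F_\theta\setminus\theta^{-1}A)
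 \le C\,\sm(F_\theta\setminus\theta^{-1}A)^{1/2}+C\theta
 \longrightarrow0 .
\]

As $\theta\to0$, the graphs $F_\theta$ converge uniformly to a piece of
the tangent plane. The rescaled process started at $z$ converges,
uniformly on $[0,1]$ in probability, to $z+\sum_lf_l(0)B^l_t$. The normal
component of this limit is a nondegenerate Brownian motion. Take $z$ in
a small ball lying above the plane and close to $0$. With positive
probability, the limit path passes strictly below the plane before time
$1$ and before leaving $B(0,1/2)$. Since $e_t\ge e^{-2\beta}$ for
$t\le1$, Fatou's lemma gives $\liminf_{\theta\to0}\nu^\theta(F_\theta)>0$.

Hence $\nu^\theta(F_\theta\cap\theta^{-1}A)>0$ for small $\theta$. A path
that leaves $\theta O_\theta$ through $\theta F_\theta$ leaves $D$ at the
same point, so $\omega(A)>0$. This proves c) and completes the proof of
Theorem~\ref{thm:exit}. \qed

\section{Proofs of Theorem \ref{thm:flux} and of the corollaries}
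\label{app:flux}

For $k\ge0$, let $R_k$ be the law of $(X^-_{\tau_{k+1}},\tau_{k+1})$ on
$\{\tau_{k+1}<\infty\}$, and put
\[
 \mu^{(k)}(A)=\EE\int_{\tau_k}^{\tau_{k+1}}\un_A(X_t,t)\,\dd t .
\]
Thus $R=\sum_kR_k$ and $\mu_t(\dd x)\,\dd t=\sum_k\mu^{(k)}$. The
spontaneous part of $R_k$ is $\lambda\mu^{(k)}$. We shall apply
Theorem~\ref{thm:exit} to the space-time diffusion $\widetilde Z$, whose
drift is $(f_0,1)$ and whose noise fields are $(f_l,0)$.

\begin{proof}[Proof of Theorem \ref{thm:flux}]
The set $U\cap(G\times(0,\infty))$ is covered by countably many open
space-time cylinders $W$, each in a single mode $q$, such that
$D=W\cap(D_q\times\R)$ is a bounded Lipschitz domain with
$\overline D\subset U$. Fix one of them. On the face
$W\cap(\partial D_q\times\R)$, the normal is $(\nn,0)$ and the surface
measure is $\sm\otimes\dd t$. The sets $\Sn$ and $\Sd$ of $\widetilde Z$
are there the products of those of $Z$ with the time axis.

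Let $A\subset W\cap(G\times\R)$ be a Borel set, and let $\omega_y$ be the
exit distribution of $\widetilde Z$ from $D$. We claim that, if
$\mu^{(k)}$ has a density $p^{(k)}$ on $W$, then
\begin{equation}\label{eq:equiv}
 R_k(A)=0\iff p^{(k)}(y)\,\omega_y(A)=0\ \text{ for almost all }y\in D .
\end{equation}

For $y=(x,t)$, start the hybrid process from $x$ at time $t$. Let $g(y)$
be the probability that its next jump is made from $A$ and that its
graph stays in $W$ until then. If $\omega_y(A)>0$, then $g(y)>0$, because
$\lambda$ is bounded on $\overline D$. Conversely, on the event defining
$g(y)$ the path stays in $\overline D$ until it reaches $A$. By
Theorem~\ref{thm:exit}~a), for almost all $y$ it has almost surely not
touched $\partial D$ earlier, so that $g(y)\le\omega_y(A)$. Thus $g(y)$
and $\omega_y(A)$ vanish together for almost all $y\in D$.

By the Markov property and Fubini's theorem,
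\[
 \int_Dg\,p^{(k)}\,\dd y
 =\EE\bigl\{\ell\,\un_A(X^-_{\tau_{k+1}},\tau_{k+1})\bigr\},
\]
where $\ell$ is the length of the largest interval
$(t,\tau_{k+1})\subset(\tau_k,\tau_{k+1})$ on which the graph of $X$ lies
in $W$. When the indicator is $1$ we have $\ell>0$, since $W$ is open and
$\tau_k<\tau_{k+1}$. This proves \eqref{eq:equiv}.

Under the hypothesis of the theorem, every $\mu^{(k)}$ has a density on
$W$, and $p=\sum_kp^{(k)}$. Assertions a) and b) follow from
\eqref{eq:equiv} and Theorem~\ref{thm:exit}~b). Assertion c) follows from
\eqref{eq:equiv} and Theorem~\ref{thm:exit}~c).
\end{proof}

The same proof shows that, for each $k$,
\begin{equation}\label{eq:piece}
 \mu^{(k)}\ll\vm\otimes\dd t\quad\Longrightarrow\quad
 R_k\ll(\lambda\vm+\sm_G)\otimes\dd t .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:initial}]
With the fields cut off outside a large ball, the flow is bi-Lipschitz
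by Lemma~\ref{lem:flow}, and so preserves absolute continuity. Letting
the ball grow, we get $\mu^{(0)}\ll\vm\otimes\dd t$. By \eqref{eq:piece},
the law of $(X_{\tau_1},\tau_1)$ on $\{\tau_1<\infty\}$ is absolutely
continuous with respect to $\pi\otimes\dd t$ for some finite measure
$\pi$. If $N\subset\R$ is a Lebesgue null set, then
$\int\PP_x\{t+\tau_{k-1}\in N\}\,\dd t=0$ for all $x$ and $k\ge1$. The
strong Markov property at $\tau_1$ gives $\PP\{\tau_k\in N\}=0$. The time
marginal of $R$ is therefore absolutely continuous, and a disintegration
of $R$ provides $r_t$.
\end{proof}

We now use two classical results. By the theorem of H\"ormander (1967),
if smooth fields $Y_0,\dots,Y_r$ satisfy his condition and $c_0$ is a
smooth function, every distributional solution of
$(\sum_{l\ge1}Y_l^2+Y_0+c_0)g=0$ is smooth. By the maximum principle of
Bony (1969), if $Y_1,\dots,Y_r$ alone satisfy the condition on a
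connected open set and $c_0\le0$, a nonnegative solution is either
positive or identically zero. Our operators have this form, because
$S=\frac12\sum_{l\ge1}(f_l^2+(\dv f_l)f_l)$.

\begin{proof}[Proof of Corollary \ref{cor:hypo}]
The bracket condition holds over an open neighborhood $O$ of
$\overline{D_q}$. Start $Z$ at any point and kill it on leaving $O$. Its
space-time occupation measure solves the forward equation on
$O\times(0,\infty)$, so it has a density by H\"ormander's theorem. Each
$\mu^{(k)}$ is dominated, in the continuous modes, by a mixture of time
translates of such measures. Hence $\mu^{(k)}\ll\vm\otimes\dd t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reset}]
We show by induction that $\mu^{(k)}\ll\vm\otimes\dd t$. The case $k=0$
was treated above. If the claim holds for $k$, then \eqref{eq:piece}
shows that the law of $(X_{\tau_{k+1}},\tau_{k+1})$ is absolutely
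continuous with respect to $(\vm+\sm_H)\otimes\dd t$.

Fix a continuous mode and a Lebesgue null set $N$ in space-time. Cut off
the fields outside an arbitrarily large ball, and put
\[
 v(y)=\EE_y\int_0^\infty e^{-t}\,\un_N(\widetilde Z_t)\,\dd t .
\]
It suffices to prove that $v=0$ almost everywhere in the ball for
$(\vm+\sm_H)\otimes\dd t$. Since the flow is bi-Lipschitz, $v=0$
Lebesgue-almost everywhere. Take a small Lipschitz domain $D$ in the
ball, one face of which is a piece of one of the graphs forming
$H\times\R$. By the strong Markov property,
\[
 \EE_y\bigl\{e^{-\tau}v(\widetilde Z_\tau)\un_{\tau<\infty}\bigr\}
 \le v(y)=0\quad\text{for almost all }y\in D .
\]
So $v=0$ $\omega$-almost everywhere. By Theorem~\ref{thm:exit}~c), $v=0$
almost everywhere on this face. Countably many such faces cover the part
of $H\times\R$ inside the ball.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:harm}]
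The measure $\EE_z\int_0^\tau e^{-t}\un_{\{Z_t\in\cdot\}}\,\dd t$ is
annihilated by $1-L^*$ on $D\setminus\{z\}$. By H\"ormander's theorem it
has a smooth density $g$ there. For Borel $A\subset\partial D$, the
Markov property gives
\[
 \int_{D\setminus\{z\}}g(y)\,\omega_y(A)\,\dd y
 =\EE_z\Bigl\{\un_{\{\tau<\infty,\,Z_\tau\in A\}}
 \int_0^\tau e^{-t}\un_{\{Z_t\ne z\}}\,\dd t\Bigr\}.
\]
The inner integral is positive on $\{\tau<\infty\}$. Hence $\omega(A)=0$
implies $\omega_z(A)=0$, and the first assertion follows from
Theorem~\ref{thm:exit}~b).

If $b=0$, the bracket condition forces $f_l(z)\ne0$ for some $l\ge1$.
The process therefore leaves $z$, and $g$ is not identically zero. If $D$
is connected, so is $D\setminus\{z\}$, and $g>0$ by Bony's principle.
Thus $\omega_z$ and $\omega$ have the same null sets. Since $\Sd$ is
empty, Theorem~\ref{thm:exit} shows that these are the null sets of
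$\sm_{\Sn}$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item L. Ambrosio, N. Fusco and D. Pallara (2000). \emph{Functions of
Bounded Variation and Free Discontinuity Problems}. Oxford University
Press.
\item J. Azzam, M. Mourgoglou and X. Tolsa (2017). Singular sets for
harmonic measure on locally flat domains with locally finite surface
measure. \emph{Int. Math. Res. Not.}, 3751--3773.
\item J. Bect (2008). A unifying formulation of the
Fokker-Planck-Kolmogorov equation for general stochastic hybrid systems.
\emph{Proc. 17th IFAC World Congress}.
\item J. Bect (2010). Same title, extended version. \emph{Nonlinear
Anal. Hybrid Syst.} 4, 357--370; arXiv:0901.0615.
\item G. Ben Arous, S. Kusuoka and D. W. Stroock (1984). The Poisson
kernel for certain degenerate elliptic operators. \emph{J. Funct. Anal.}
56, 171--209.
\item J.-M. Bony (1969). Principe du maximum, in\'egalit\'e de Harnack
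et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es. \emph{Ann. Inst. Fourier} 19, 277--304.
\item M. L. Bujorianu and J. Lygeros (2006). Toward a general theory of
stochastic hybrid systems. In \emph{Stochastic Hybrid Systems}, LNCIS
337, Springer, 3--30.
\item L. Capogna, N. Garofalo and D.-M. Nhieu (2008). Mutual absolute
continuity of harmonic and surface measures for H\"ormander type
operators. \emph{Proc. Sympos. Pure Math.} 79, 49--100.
\item B. E. J. Dahlberg (1977). Estimates of harmonic measure.
\emph{Arch. Rational Mech. Anal.} 65, 275--288.
\item E. Fabes and S. Salsa (1983). Estimates of caloric measure and the
initial-Dirichlet problem for the heat equation in Lipschitz cylinders.
\emph{Trans. Amer. Math. Soc.} 279, 635--650.
\item W. Feller (1954). Diffusion processes in one dimension.
\emph{Trans. Amer. Math. Soc.} 77, 1--31.
\item L. H\"ormander (1967). Hypoelliptic second order differential
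equations. \emph{Acta Math.} 119, 147--171.
\item K. Iwasaki, T. K.C., A. Bloch, M. Ghaffari and T. Lee (2026).
Max-entropy moment filtering for stochastic hybrid systems.
arXiv:2605.20411.
\item D. Jerison and C. Kenig (1980). An identity with applications to
harmonic measure. \emph{Bull. Amer. Math. Soc.} 2, 447--451.
\item T. K.C. and T. Lee (2026). Uncertainty propagation in stochastic
hybrid systems with dimension-varying resets. arXiv:2604.06708.
\item H. Kunita (1990). \emph{Stochastic Flows and Stochastic
Differential Equations}. Cambridge University Press.
\item J. L. Lewis and M. A. M. Murray (1995). The method of layer
potentials for the heat equation in time-varying domains. \emph{Mem.
Amer. Math. Soc.} 114, no.~545.
\item M. Litsg{\aa}rd and K. Nystr\"om (2021). On the fine properties of
parabolic measures associated to strongly degenerate parabolic operators
of Kolmogorov type. \emph{Adv. Math.} 387, 107833.
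\item R. Malham\'e and C.-Y. Chong (1985). Electric load model synthesis
by diffusion approximation of a high-order hybrid-state stochastic
system. \emph{IEEE Trans. Automat. Control} 30, 854--860.
\item O. A. Oleinik and E. V. Radkevich (1973). \emph{Second Order
Equations with Nonnegative Characteristic Form}. Plenum Press.
\item T. Orponen and M. Villa (2023). Sub-elliptic boundary value
problems in flag domains. \emph{Adv. Calc. Var.} 16, 975--1059.
\item G. Savar\'e (1998). Regularity results for elliptic equations in
Lipschitz domains. \emph{J. Funct. Anal.} 152, 176--201.
\item D. W. Stroock and S. R. S. Varadhan (1972). On degenerate
elliptic-parabolic operators of second order and their associated
diffusions. \emph{Comm. Pure Appl. Math.} 25, 651--713.
\end{list}

\end{document}
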